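\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\vec n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short derivation of the von K\'arm\'an shell theory]
{A short derivation of the von K\'arm\'an shell theory\\
from 3d nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lewicka, Mora and Pakzad on the
$\Gamma$-limit of nonlinear elasticity for shells of thickness $h$, at
energies of order $h^4$ or smaller. The hypotheses and conclusions are the
original ones. The limiting strain is read off from the chain rule, with no
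field of rotations. The recovery sequence is obtained by linear smoothing at
scale $h$, with no Lusin-type truncation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which two-dimensional theory describes a thin elastic body depends on how
its energy compares with its thickness $h$. When the energy per unit
thickness is of order $h^\beta$, the question is made precise by dividing the
energy by $h^\beta$ and asking for the $\Gamma$-limit.

For plates, Le Dret and Raoult \cite{LR1} found the limit at $\beta=0$.
Friesecke, James and M\"uller \cite{FJMgeo,FJMhier} treated all $\beta\geq2$
by means of their geometric rigidity estimate. For shells around a curved
surface $S$, the case $\beta=0$ is due to Le Dret and Raoult \cite{LR2}, and
the case $\beta=2$ to Friesecke, James, Mora and M\"uller \cite{FJMM}. The
range $\beta\geq4$ was settled by Lewicka, Mora and Pakzad \cite{LMP}. Their
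limit is a von K\'arm\'an type functional of an infinitesimal isometry $V$ of
$S$ and a finite strain $B$. It is presented in the monograph
\cite[Chapter 5]{Lew}, and has been extended to composites \cite{HV} and to
pressure loads \cite{GR}.

The proof in \cite{LMP} has two parts. For the lower bound, one approximates
$\nabla u^h$ by an $SO(3)$-valued field $R^h$, expands $R^h$ to second order,
and studies the rotated strain $(R^h)^T\nabla u^h-\Id$. Its bending part is
identified through difference quotients, and its stretching part by a
separate argument. The same scheme is used in \cite{Lew,GR}. For the upper
bound, the obstacle is that $V$ is only in $W^{2,2}$, while smoothing
destroys the isometry constraint. One therefore changes $V$ on a small set,
using Liu's Lusin-type theorem \cite{Liu}, and estimates the violation of the
constraint on that set. Then one computes all entries of the strain, and
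finally sends the truncation parameter to zero.

\medskip

Our purpose is to prove the same results without these constructions. Here is
an outline for $\beta=4$; the precise statements are in section
\ref{sec_results}. If $\nabla u^h=\Id+hA^h$, then the Green strain divided by
$h^2$ is exactly
$$\frac1h\sym A^h+\frac12(A^h)^TA^h.$$
The rigidity estimate shows that $A^h$ is compact and that $\frac1h\sym A^h$
is bounded in $L^2$. What remains of the lower bound is linear: one passage
to the limit in the chain rule gives the stretching and the bending terms
together.

For the upper bound, we observe that the constraint need not hold exactly at
any point. It is enough to approximate $V$ with an error $o(h)$ in $W^{1,2}$,
by fields which converge in $W^{2,2}$ and have size $o(1/h)$ in
$W^{2,\infty}$. Because $S$ has dimension two, removing the frequencies above
$1/h$ does precisely this. The normal entries of the strain are then adjusted
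by density, and are never computed.

\medskip

Apart from textbook facts on Sobolev spaces, the only result we use is the
rigidity estimate of \cite{FJMgeo}, which is also the starting point of
\cite{LMP}. Several ingredients have precedents. Applying rigidity on cells
of size $h$, and expanding the energy only on a good set, are ideas of
\cite{FJMgeo,FJMhier}. Our ansatz has the Kirchhoff--Love form used in
\cite{LMP}. Blanchard and Griso \cite{BG} study shells through the Green
strain and a splitting of the deformation across the thickness, and the
linear step of our lower bound is in the spirit of linear shell theory
\cite{Cia}. Gluing local rotations by a partition of unity is standard. It
appears in the form used here in the work of Chen and Yao
\cite[Lemma 3.1]{CY} on membrane limits of clamped shells, which also relies
on an exact quadratic identity for the strain. The borderline behavior of
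smoothing in dimension two is familiar from Schoen and Uhlenbeck \cite{SU}.
We are not aware of its earlier use in place of truncation in the present
problem.

\section{The setting and the main results}\label{sec_results}

Throughout, $S\subset\R^3$ is a compact, connected, oriented surface of class
$\mathcal C^{1,1}$, with a Lipschitz boundary that may be empty. Its unit
normal is $\n$, and $P=\Id-\n\otimes\n$ is the projection on the tangent
plane. We regard the gradient of a vector field on $S$ as a $3\times3$ matrix
which annihilates $\n$. In particular $\Pi=\nabla\n$ is a bounded matrix
field. For $X\in\R^{3\times3}$ we write
$$\sym X=\tfrac12(X+X^T),\qquad X_{tan}=P(\sym X)P.$$
Note that our $X_{tan}$ includes a symmetrization. Thus $(\nabla v)_{tan}$ is
the form denoted by $\sym\nabla v$ in \cite{LMP}.

Fix $h_0>0$ so small that $(x,t)\mapsto x+t\n(x)$ is bilipschitz on
$S\times(-h_0/2,h_0/2)$. For $h\leq h_0$ put
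$$S^h=\{x+t\n(x);\ x\in S,\ |t|<h/2\},\qquad \pi(x+t\n)=x.$$
The energy density $W:\R^{3\times3}\to[0,\infty]$ is a Borel function, of
class $\mathcal C^2$ near $SO(3)$. For some $c>0$, all $F$ and all
$R\in SO(3)$, it satisfies
$$W(RF)=W(F),\qquad W(\Id)=0,\qquad W(F)\geq c\dist^2(F,SO(3)).$$
The energy scale is given by numbers $e^h>0$, and we always assume that
$$\lim_{h\to0}\sqrt{e^h}/h^2=\kappa\in[0,\infty).$$
A deformation $u^h\in W^{1,2}(S^h,\R^3)$ is identified with its rescaling
$y^h(x+t\n)=u^h(x+t\frac{h}{h_0}\n)$, defined on $S^{h_0}$. Its energy and
its scaled mean displacement are
$$I^h(y^h)=\frac1h\int_{S^h}W(\nabla u^h),\qquad
V^h[y^h](x)=\frac{h}{h_0\sqrt{e^h}}\int_{-h_0/2}^{h_0/2}
\big(y^h(x+t\n)-x\big)\,\mathrm dt.$$

\medskip

The limit is defined on two spaces. The space $\mathcal V$ of infinitesimal
isometries consists of all $V\in W^{2,2}(S,\R^3)$ with $\nabla V=AP$ for some
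skew-symmetric $A\in W^{1,2}(S,\R^{3\times3})$. The field $A$ is determined
by $V$, and we set
$$K=\nabla(A\n)-A\Pi.$$
The space $\mathcal B$ of finite strains is the closure in $L^2(S)$ of
$\{(\nabla w)_{tan};\ w\in W^{1,2}(S,\R^3)\}$. Let
$$\Q_3(X)=D^2W(\Id)(X,X),\qquad
\Q_2(x,X_{tan})=\min\{\Q_3(Y);\ Y_{tan}=X_{tan}\}.$$
The form $\Q_3$ is nonnegative and vanishes on skew-symmetric matrices, so it
depends only on $\sym X$. By the lower bound on $W$, it is positive definite
on symmetric matrices. For $V\in\mathcal V$ and $B\in\mathcal B$ define
$$\tilde I(V)=\frac1{24}\int_S\Q_2(x,K_{tan}),\qquad
I(V,B)=\frac12\int_S\Q_2\Big(x,B-\frac\kappa2(A^2)_{tan}\Big)+\tilde I(V).$$

The main result of \cite{LMP} consists of the next two theorems.

\begin{theorem}\label{th_lower}
Let $\frac1{e^h}I^h(y^h)$ be bounded. Then there are $Q^h\in SO(3)$ and
$c^h\in\R^3$ such that $\tilde y^h=(Q^h)^Ty^h-c^h$ has the following
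properties.
\begin{itemize}
\item[(i)] $\tilde y^h\to\pi$ in $W^{1,2}(S^{h_0})$.
\item[(ii)] Along a subsequence, $V^h[\tilde y^h]\to V$ in $W^{1,2}(S)$,
with $V\in\mathcal V$.
\item[(iii)] Along the same subsequence,
$\frac1h(\nabla V^h[\tilde y^h])_{tan}\rightharpoonup B$ weakly in $L^2(S)$,
with $B\in\mathcal B$.
\item[(iv)] $\liminf_{h\to0}\frac1{e^h}I^h(y^h)\geq I(V,B)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th_upper}
For all $V\in\mathcal V$ and $B\in\mathcal B$ there are deformations $y^h$
such that:
\begin{itemize}
\item[(i)] $y^h\to\pi$ in $W^{1,2}(S^{h_0})$.
\item[(ii)] $V^h[y^h]\to V$ in $W^{1,2}(S)$.
\item[(iii)] $\frac1h(\nabla V^h[y^h])_{tan}\to B$ in $L^2(S)$.
\item[(iv)] $\frac1{e^h}I^h(y^h)\to I(V,B)$.
\end{itemize}
\end{theorem}

These are proved in sections \ref{sec_bounds}--\ref{sec_upper} and Appendix
A. We also derive the three consequences drawn from them in
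\cite[section 2]{LMP}. As there, $S$ is called approximately robust if
$(A^2)_{tan}\in\mathcal B$ for every $V\in\mathcal V$. Examples of such
surfaces are given in \cite[section 5]{LMP}; they play no role here.

\begin{theorem}\label{th_robust}
Suppose that $\kappa=0$ or that $S$ is approximately robust. Then for each
$V\in\mathcal V$ there are $y^h$ satisfying (i) and (ii) of Theorem
\ref{th_upper}, with $\frac1{e^h}I^h(y^h)\to\tilde I(V)$.
\end{theorem}

\begin{corollary}\label{cor_gamma}
The following sequential $\Gamma$-limits hold, in the strong as well as in
the weak topology.
\begin{itemize}
\item[(i)] On $W^{1,2}(S^{h_0})\times W^{1,2}(S)\times L^2(S)$, let
$\mathcal F^h(y,V,B)=\frac1{e^h}I^h(y)$ if $V=V^h[y]$ and
$B=\frac1h(\nabla V)_{tan}$, and $+\infty$ otherwise. The $\Gamma$-limit of
$\mathcal F^h$ equals $I(V,B)$ on $\{\pi\}\times\mathcal V\times\mathcal B$
and $+\infty$ elsewhere.
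\item[(ii)] On $W^{1,2}(S^{h_0})\times W^{1,2}(S)$, let
$\tilde{\mathcal F}^h(y,V)=\frac1{e^h}I^h(y)$ if $V=V^h[y]$, and $+\infty$
otherwise. Under the hypothesis of Theorem \ref{th_robust}, the
$\Gamma$-limit of $\tilde{\mathcal F}^h$ equals $\tilde I(V)$ on
$\{\pi\}\times\mathcal V$ and $+\infty$ elsewhere.
\end{itemize}
\end{corollary}

The last consequence concerns dead loads. Given $f\in L^2(S,\R^3)$ with
$\int_Sf=0$, put $f^h(x+t\n)=h\sqrt{e^h}\det(\Id+t\Pi)^{-1}f(x)$. Let $m$ be
the maximum of $\int_Sf\cdot Qx$ over $Q\in SO(3)$, let $\mathcal M$ be the
set of maximizers, and define
$$J^h(y^h)=I^h(y^h)+h\sqrt{e^h}\,m-\frac1h\int_{S^h}f^h\cdot u^h.$$

\begin{theorem}\label{th_loads}
With the above notation:
\begin{itemize}
\item[(i)] $-C\leq\frac1{e^h}\inf J^h\leq0$ for small $h$.
\item[(ii)] If $\frac1{e^h}(J^h(y^h)-\inf J^h)\to0$, then the conclusions of
Theorem \ref{th_lower} hold, with strong convergence in (iii). Every
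accumulation point $\bar Q$ of $Q^h$ lies in $\mathcal M$. Every limit
$(V,B,\bar Q)$ minimizes $J(V,B,\bar Q)=I(V,B)-\int_Sf\cdot\bar QV$ over
$\mathcal V\times\mathcal B\times\mathcal M$.
\item[(iii)] Under the hypothesis of Theorem \ref{th_robust}, $(V,\bar Q)$
also minimizes $\tilde I(V)-\int_Sf\cdot\bar QV$ over
$\mathcal V\times\mathcal M$.
\end{itemize}
\end{theorem}

Theorem \ref{th_robust} is proved in section \ref{sec_upper}, Theorem
\ref{th_loads} in section \ref{sec_loads}, and the corollary in Appendix B.

\section{Bounds on low energy deformations}\label{sec_bounds}

From now on $h$ is small, and constants $C$ do not depend on $h$. We work on
$\Omega=S\times(-\frac12,\frac12)$, with variables $(x,s)$ and the product
measure. The symbol $\|\cdot\|$ is the norm of $L^2(\Omega)$. Fields on $S$
are viewed as fields on $\Omega$ independent of $s$. On $\Omega$, the
gradient $\nabla$ acts only on $x$, and ``average'' means the integral in
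$s$. Put
$$\delta=\sqrt{e^h}/h,\qquad\mbox{so that}\quad \delta/h\to\kappa
\quad\mbox{and}\quad\delta\leq Ch.$$

To a deformation $u^h$ we associate fields $U^h$, $F^h$, $A^h$ on $\Omega$ by
\begin{equation}\label{defU}
u^h(x+hs\n)=x+hs\n+\delta U^h,\qquad
\nabla u^h(x+hs\n)=F^h=\Id+\delta A^h.
\end{equation}
The chain rule reads
\begin{equation}\label{chain}
\nabla U^h=A^h(P+hs\Pi),\qquad\partial_sU^h=hA^h\n.
\end{equation}
The average of $U^h$ is $V^h:=V^h[y^h]$. If $\|A^h\|$ and $\|V^h\|$ are
bounded, then $U^h$ is therefore bounded in $W^{1,2}(\Omega)$. Since
$(y^h-\pi)(x+h_0s\n)=hs\n+\delta U^h$, we see that
\begin{equation}\label{topi}
\|A^h\|+\|V^h\|\leq C\quad\Longrightarrow\quad
y^h\to\pi\ \mbox{ in }W^{1,2}(S^{h_0}).
\end{equation}
We also use the scaled energy density and the scaled distance to rotations,
$$\mathcal W^h=\frac{1}{e^h}W(F^h)\det(\Id+hs\Pi),\qquad
\rho^h=\frac{\dist(F^h,SO(3))}{h\delta}.$$
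They satisfy $\int_\Omega\mathcal W^h=\frac1{e^h}I^h(y^h)$ and
$(\rho^h)^2\leq C\mathcal W^h$. Finally, the scaled Green strain is
\begin{equation}\label{green}
E^h=\frac{(F^h)^TF^h-\Id}{2h\delta}
=\frac1h\sym A^h+\frac{\delta}{2h}(A^h)^TA^h.
\end{equation}

The first lemma expresses both $I^h$ and $I$ through $\Q_3$.

\begin{lemma}\label{lem_energy}
\begin{itemize}
\item[(i)] If $\delta A^h\to0$ uniformly on a subset of $\Omega$, then
$\mathcal W^h=(\frac12+o(1))\Q_3(E^h)$ on this subset, with a uniform $o(1)$.
\item[(ii)] For $V\in\mathcal V$ and $B\in\mathcal B$, the number $I(V,B)$ is
the minimum of $\frac12\int_\Omega\Q_3(E)$ over all symmetric
$E\in L^2(\Omega,\R^{3\times3})$ such that
\begin{equation}\label{Etan}
E_{tan}=B-\frac\kappa2(A^2)_{tan}+sK_{tan}.
\end{equation}
The minimizer $E_*$ is unique.
\end{itemize}
\end{lemma}

\begin{proof}
For $F$ near $\Id$ let $X=\frac12(F^TF-\Id)$. Polar decomposition and
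Taylor's formula give $W(F)=W(\sqrt{\Id+2X})=\frac12\Q_3(X)+o(|X|^2)$. As
$|X|^2\leq C\Q_3(X)$ and $\det(\Id+hs\Pi)=1+O(h)$, we get (i).

The minimum defining $\Q_2(x,X_{tan})$ is attained at exactly one symmetric
matrix, which is linear in $X$ and continuous in $x$. Hence (ii) follows by
minimizing pointwise and using $\int s\,\mathrm ds=0$,
$\int s^2\,\mathrm ds=\frac1{12}$.
\end{proof}

The second lemma contains all that we need from rigidity.

\begin{lemma}\label{lem_bounds}
The following holds for every $u^h\in W^{1,2}(S^h,\R^3)$, with $C$
independent of $u^h$.
\begin{itemize}
\item[(i)] There is $N^h\in W^{1,2}(S,\R^{3\times3})$ with
$\frac1h\|A^h-N^h\|+\|\nabla N^h\|\leq C\|\rho^h\|$.
\item[(ii)] $\frac1h\|\sym A^h\|\leq
C\big(\|\rho^h\|+\|\rho^h\|^2+\|A^h\|^2\big)$.
\item[(iii)] There are $Q^h\in SO(3)$ and $c^h\in\R^3$ such that, after $u^h$
is replaced by $(Q^h)^Tu^h-c^h$, one has $\|A^h\|+\|V^h\|\leq C\|\rho^h\|$.
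This replacement changes neither $\rho^h$ nor $I^h$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} Assertion (i) is the rigidity estimate summed over cells of size
$h$. The details are in Appendix A.

{\bf 2.} Given a matrix $X$, let $R$ be a rotation nearest to $\Id+X$. Then
$|R-\Id|\leq2|X|$ and $\sym(R-\Id)=-\frac12(R-\Id)^T(R-\Id)$, so
$$|\sym X|\leq\dist(\Id+X,SO(3))+2|X|^2.$$
Taking $X=\delta N^h$ and dividing by $h\delta$, we obtain
$$\frac1h|\sym A^h|\leq\rho^h+\frac2h|A^h-N^h|+\frac{2\delta}h|N^h|^2.$$
By (i) and the Sobolev inequality on $S$, we have
$\|N^h\|_{L^4}\leq C(\|\rho^h\|+\|A^h\|)$. This proves (ii).

{\bf 3.} By (i) and the Poincar\'e inequality on $S$, there is a constant
matrix $F_0$ with $\|F^h-F_0\|\leq C\delta\|\rho^h\|$. A rotation $Q^h$
nearest to $F_0$ satisfies $|F_0-Q^h|\leq|F_0-F^h|+h\delta\rho^h$ a.e.\ in
$\Omega$. Hence $\|(Q^h)^TF^h-\Id\|\leq C\delta\|\rho^h\|$, which is the
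bound on the new $A^h$. Choose $c^h$ so that the new $V^h$ has zero integral.
Its bound then follows from (\ref{chain}) and the Poincar\'e inequality.
\end{proof}

\section{The lower bound: proof of Theorem \ref{th_lower}}\label{sec_lower}

By Lemma \ref{lem_bounds} (iii), the theorem reduces to the following
statement.

\begin{proposition}\label{prop_lower}
If $\frac1{e^h}I^h(y^h)$, $\|A^h\|$ and $\|V^h\|$ are bounded, then the
conclusions of Theorem \ref{th_lower} hold with $\tilde y^h=y^h$.
\end{proposition}

\begin{proof}
{\bf 1.} Assertion (i) is (\ref{topi}). Pass to a sequence $h\to0$ along
which $\frac1{e^h}I^h(y^h)$ tends to its lower limit. By Lemma
\ref{lem_bounds}, $N^h$ is bounded in $W^{1,2}(S)$, and both $\|A^h-N^h\|$
and $\|\sym A^h\|$ are $O(h)$. By Rellich's theorem, along a subsequence,
$$A^h\to A\ \mbox{ in }L^2(\Omega)\mbox{ and a.e.},\qquad
\frac1h\sym A^h\rightharpoonup L\ \mbox{ in }L^2(\Omega),$$
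where $A\in W^{1,2}(S)$ is skew-symmetric. Averaging (\ref{chain}) gives
$\nabla V^h\to AP$ in $L^2(S)$. So a further subsequence of $V^h$ converges
in $W^{1,2}(S)$ to some $V$ with $\nabla V=AP$. Since $P$ is Lipschitz,
$V\in\mathcal V$. This is (ii).

\medskip

{\bf 2.} Let $Z^h=(U^h-V^h)/h$. This field has zero average and
$\partial_sZ^h=A^h\n\to A\n$, so $Z^h\to sA\n$ in $L^2(\Omega)$. By
(\ref{chain}), both $\nabla U^h$ and its average $\nabla V^h$ lie within
$O(h)$ of $N^hP$ in $L^2(\Omega)$. Thus $\nabla Z^h$ is bounded, and so
$\nabla Z^h\rightharpoonup s\nabla(A\n)$. Now insert $U^h=V^h+hZ^h$ in
(\ref{chain}), take tangential parts and divide by $h$:
\begin{equation}\label{key}
\frac1h(\nabla V^h)_{tan}=\frac1hA^h_{tan}-(\nabla Z^h-sA^h\Pi)_{tan}
\ \rightharpoonup\ L_{tan}-sK_{tan}=:B.
\end{equation}
The left hand side lies in the weakly closed space $\mathcal B$. Hence $B$ is
independent of $s$ and belongs to $\mathcal B$, which is (iii). By
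(\ref{key}), the symmetric field $E=L-\frac\kappa2A^2$ satisfies
(\ref{Etan}).

\medskip

{\bf 3.} Since $A^h$ converges a.e., the sets
$\Omega_j=\{\sup_h|A^h|\leq j\}$ increase to a set of full measure. On
$\Omega_j$ we have $\delta A^h\to0$ uniformly, and $(A^h)^TA^h\to-A^2$ in
$L^2$ by bounded convergence. So $E^h\rightharpoonup E$ in $L^2(\Omega_j)$,
by (\ref{green}). Lemma \ref{lem_energy} (i) and the convexity of $\Q_3$ give
$$\liminf_{h\to0}\frac1{e^h}I^h(y^h)\geq
\liminf_{h\to0}\frac12\int_{\Omega_j}\Q_3(E^h)\geq
\frac12\int_{\Omega_j}\Q_3(E).$$
Letting $j\to\infty$ and using Lemma \ref{lem_energy} (ii), we obtain (iv).
\end{proof}

\section{The upper bound: proofs of Theorems \ref{th_upper} and
\ref{th_robust}}\label{sec_upper}

The following lemma takes the place of truncation.

\begin{lemma}\label{lem_smooth}
Let $k\in\{1,2\}$ and $g\in W^{k,2}(S)$. There are $g^h\in W^{k,\infty}(S)$
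such that
$$\|g^h-g\|_{W^{k,2}}+\frac1h\|g^h-g\|_{W^{k-1,2}}
+h\|g^h\|_{W^{k,\infty}}\to0.$$
\end{lemma}

\begin{proof}
First let $g\in W^{k,2}(\R^2)$, and define $g^h$ by restricting the Fourier
transform $\hat g$ to the disc $\{|\xi|\leq1/h\}$. The function
$\gamma=(1+|\xi|)^k|\hat g|$ is in $L^2(\R^2)$. By Plancherel's theorem, the
first two terms are at most $C\|\gamma\|_{L^2(\{|\xi|>1/h\})}$, which tends
to $0$. The third term is at most
$$C\int_{\R^2}h\mathbf 1_{\{|\xi|\leq1/h\}}\,\gamma\,\mathrm d\xi.$$
The functions $h\mathbf 1_{\{|\xi|\leq1/h\}}$ are bounded in $L^2(\R^2)$ and
tend to $0$ uniformly, hence weakly in $L^2$. So the third term tends to $0$
as well.

On $S$, take finitely many $\mathcal C^{1,1}$ charts defined on bounded
Lipschitz domains. In each chart extend $g$ to an element of $W^{k,2}(\R^2)$
\cite[Chapter VI]{St} and approximate it as above. Then glue the
approximations with a fixed $\mathcal C^{1,1}$ partition of unity.
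\end{proof}

\begin{proof}[Proof of Theorem \ref{th_upper}]
{\bf 1.} Let $E_*$ be the minimizer in Lemma \ref{lem_energy} (ii). The
symmetric field
$$T=E_*+\frac\kappa2A^2-s\sym K$$
satisfies $T_{tan}=B$. We claim that there are Lipschitz fields
$w^h:S\to\R^3$ and $d^h:\Omega\to\R^3$ with
\begin{equation}\label{wd}
\sym(\nabla w^h+d^h\otimes\n)\to T\ \mbox{ in }L^2(\Omega),\qquad
\|w^h\|_{W^{1,\infty}}+\|d^h\|_{W^{1,\infty}}\leq h^{-1/2}.
\end{equation}
Indeed, as $B\in\mathcal B$, we can choose a Lipschitz $w$ for which
$Y=T-\sym(\nabla w)$ has arbitrarily small $\|Y_{tan}\|$. Moreover
$Y-Y_{tan}=\sym(d\otimes\n)$ for $d=2Y\n-(\n\cdot Y\n)\n$, and $d$ is an
$L^2$ limit of Lipschitz fields. This gives a sequence with the first
property in (\ref{wd}). Running through it slowly enough gives the second.

\medskip

{\bf 2.} Let $v^h$ and $b^h$ be the approximations from Lemma
\ref{lem_smooth} of $V$ (with $k=2$) and of $A\n$ (with $k=1$). Let $D^h$ be
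the primitive of $d^h$ in $s$ with zero average. Define $u^h$ by (\ref{defU})
with
$$U^h=v^h+h(sb^h+w^h)+h^2D^h.$$
Then $V^h=v^h+hw^h\to V$ in $W^{1,2}(S)$. Since $(\nabla V)_{tan}=0$,
$$\frac1h(\nabla V^h)_{tan}=\frac1h(\nabla v^h-\nabla V)_{tan}
+(\nabla w^h)_{tan}\to B\quad\mbox{in }L^2(S).$$
This proves (ii) and (iii).

\medskip

{\bf 3.} By (\ref{chain}),
\begin{equation}\label{Ah}
A^h(\Id+hs\Pi)=\nabla U^h+\frac1h\partial_sU^h\otimes\n=A_0^h+hG^h,
\end{equation}
where
$$A_0^h=\nabla v^h+b^h\otimes\n,\qquad
G^h=s\nabla b^h+\nabla w^h+d^h\otimes\n+h\nabla D^h.$$
Note that $A=\nabla V+A\n\otimes\n$. So Lemma \ref{lem_smooth} gives
$\|A_0^h-A\|=o(h)$, and $A_0^h\to A$ in $W^{1,2}(S)$, hence in $L^4$. By the
same lemma and (\ref{wd}), both $hA_0^h$ and $hG^h$ tend to $0$ uniformly.
Therefore
\begin{equation}\label{A4}
A^h\to A\ \mbox{ in }L^4(\Omega),\qquad h\|A^h\|_{L^\infty}\to0,
\end{equation}
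and (i) follows from (\ref{topi}). Since $\sym A=0$, (\ref{Ah}) also gives
\begin{equation}\label{symA}
\frac1h\sym A^h=\frac1h\sym(A_0^h-A)+\sym(G^h-sA^h\Pi)
\to T+s\sym K
\end{equation}
in $L^2(\Omega)$. The limit equals $E_*+\frac\kappa2A^2$. By (\ref{green})
and (\ref{A4}), we conclude that $E^h\to E_*$ in $L^2(\Omega)$ and that
$\delta A^h\to0$ uniformly on $\Omega$. Lemma \ref{lem_energy} now yields
$\frac1{e^h}I^h(y^h)\to\frac12\int_\Omega\Q_3(E_*)=I(V,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_robust}]
Under either hypothesis $B=\frac\kappa2(A^2)_{tan}$ belongs to $\mathcal B$.
For this choice $I(V,B)=\tilde I(V)$, and Theorem \ref{th_upper} applies.
\end{proof}

\section{Minimizers under dead loads: proof of Theorem \ref{th_loads}}
\label{sec_loads}

We first show that convergence of the energies makes the convergence of the
finite strains strong. For this point, \cite{LMP} refers to
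\cite[section 7.2]{FJMhier}. We instead subtract a recovery sequence and use
Lemma \ref{lem_bounds} once more. A second application of rigidity, after a
local subtraction of the limiting strain, also occurs in \cite{CY}.

\begin{lemma}\label{lem_strong}
In Proposition \ref{prop_lower}, consider a subsequence along which (ii) and
(iii) hold and $\frac1{e^h}I^h(y^h)\to I(V,B)$. Then the convergence in (iii)
is strong.
\end{lemma}

\begin{proof}
{\bf 1.} It suffices to argue along a further subsequence, so we may use all
the convergences of section \ref{sec_lower}. Step 3 there gives
$\frac12\int_\Omega\Q_3(E)\leq I(V,B)$, hence $E=E_*$. As
$E^h\rightharpoonup E$ in $L^2(\Omega_j)$, expanding the square shows that
$$\int_\Omega\mathcal W^h=\frac12\int_{\Omega_j}\Q_3(E)
+\frac12\int_{\Omega_j}\Q_3(E^h-E)
+\int_{\Omega\setminus\Omega_j}\mathcal W^h+o(1).$$
The left hand side tends to $\frac12\int_\Omega\Q_3(E)$. Consequently
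\begin{equation}\label{tail}
\lim_{j\to\infty}\limsup_{h\to0}\Big(\int_{\Omega_j}|E^h-E|^2
+\int_{\Omega\setminus\Omega_j}(\rho^h)^2\Big)=0.
\end{equation}

{\bf 2.} Let $\hat u^h$ be the recovery sequence for $(V,B)$ from section
\ref{sec_upper}, and mark its fields with a hat. Then $\hat F^h\to\Id$
uniformly and $\hat E^h\to E$ in $L^2(\Omega)$. Put
$H^h=F^h(\hat F^h)^{-1}$. Recall that $\dist(X,SO(3))\leq|X^TX-\Id|$ when
$\det X>0$. We apply this to $H^h$ on $\Omega_j$, and to $\hat F^h$ on
$\Omega$. For small $h$ we get
$$\frac{\dist(H^h,SO(3))}{h\delta}\leq
\begin{cases}
C|E^h-\hat E^h|&\mbox{on }\Omega_j,\\
C(\rho^h+\hat\rho^h)\leq C(\rho^h+|\hat E^h|)&\mbox{on }\Omega,
\end{cases}$$
with $C$ independent of $j$. By (\ref{tail}),
$\|\dist(H^h,SO(3))\|=o(h\delta)$.

{\bf 3.} The deformation $\check u^h=\mathrm{id}+u^h-\hat u^h$ has
$\check A^h=A^h-\hat A^h\to0$ in $L^2(\Omega)$, and
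$$\check F^h=H^h+\delta^2\check A^h\hat A^h(\hat F^h)^{-1}.$$
Since $N^h\to A$ in $L^4$ by compact embedding, (\ref{A4}) gives
$$\|\check A^h\hat A^h\|\leq\|A^h-N^h\|\,\|\hat A^h\|_{L^\infty}
+\|N^h-\hat A^h\|_{L^4}\|\hat A^h\|_{L^4}\to0.$$
Thus $\|\check\rho^h\|\to0$, and Lemma \ref{lem_bounds} (ii) yields
$\frac1h\|\sym\check A^h\|\to0$. In view of (\ref{symA}) for $\hat A^h$, the
sequence $\frac1h\sym A^h$ converges strongly. So does
$\frac1h(\nabla V^h)_{tan}$, which by (\ref{chain}) is the average of
$\frac1hA^h_{tan}+s(A^h\Pi)_{tan}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_loads}]
{\bf 1.} For any $Q^h\in SO(3)$, $c^h\in\R^3$ and
$\tilde y^h=(Q^h)^Ty^h-c^h$, a change of variables and $\int_Sf=0$ give
\begin{equation}\label{Jh}
\frac{J^h(y^h)}{e^h}=\frac{I^h(y^h)}{e^h}-\int_Sf\cdot Q^hV^h[\tilde y^h]
+\frac1\delta\Big(m-\int_Sf\cdot Q^hx\Big).
\end{equation}
The last term is nonnegative. With $Q^h$ and $c^h$ from Lemma
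\ref{lem_bounds} (iii), the middle term is at most $C(I^h(y^h)/e^h)^{1/2}$ in
absolute value. This gives the lower bound in (i). For the upper bound, test
with a rotation in $\mathcal M$.

{\bf 2.} For a minimizing sequence, step 1 shows that all three terms in
(\ref{Jh}) are bounded. So Proposition \ref{prop_lower} applies to
$\tilde y^h$. As $\delta\to0$, the accumulation points of $Q^h$ lie in
$\mathcal M$. Take a subsequence with limit $(V,B,\bar Q)$, and any
$(V',B',Q')\in\mathcal V\times\mathcal B\times\mathcal M$. Compare $y^h$ with
the recovery sequence for $(V',B')$, rotated by $Q'$. Using (\ref{Jh}) for
both sequences, we get
$$\limsup_{h\to0}\frac{I^h(y^h)}{e^h}-\int_Sf\cdot\bar QV\leq J(V',B',Q').$$
Together with the lower bound (iv), this shows that $(V,B,\bar Q)$ minimizes
$J$. The choice $(V',B',Q')=(V,B,\bar Q)$ shows that
$\frac1{e^h}I^h(y^h)\to I(V,B)$, and Lemma \ref{lem_strong} completes (ii).
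Assertion (iii) follows, because under its hypothesis
$\min_{B\in\mathcal B}I(V,B)=\tilde I(V)$ for all $V\in\mathcal V$.
\end{proof}

\section{Appendix A - rigidity on cells of size $h$}

We use the rigidity estimate \cite[Theorem 3.1]{FJMgeo} in the following
form. The uniformity of the constant is stated in \cite{FJMhier}; for a
detailed treatment see \cite[section 3.4]{NR}.

\begin{theorem}\label{th_rigid}
For each $\Lambda\geq1$ there is a constant $C$ with the following property.
If $\mathcal O\subset\R^3$ is the image of an open cube, of any size, under a
$\Lambda$-bilipschitz map, then for every $u\in W^{1,2}(\mathcal O,\R^3)$
there is $R\in SO(3)$ with
$$\int_{\mathcal O}|\nabla u-R|^2\leq
C\int_{\mathcal O}\dist^2(\nabla u,SO(3)).$$
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem_bounds} (i)]
{\bf 1.} Fix finitely many $\lambda$-bilipschitz maps $[0,1]^2\to S$ such
that the interiors of their images, relative to $S$, cover $S$. Near
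$\partial S$ they are obtained by flattening a Lipschitz graph. Let $\{x_i\}$
be a maximal subset of $S$ with mutual distances at least $h$. For small $h$,
each set $S\cap B(x_i,2h)$ lies in the image of one of these maps, and its
preimage lies in a subsquare of side $4\lambda h$. Let $S_i$ be the image of
that subsquare, so that
$$S\cap B(x_i,2h)\subset S_i\subset B(x_i,Ch).$$
The balls $B(x_i,h/2)$ are disjoint, hence no point belongs to more than $C$
of the sets $S_i$. Up to a null set, the part of $S^h$ over $S_i$ is a
uniformly bilipschitz image of a cube of side $h$. Theorem \ref{th_rigid} and
a change of variables give $R_i\in SO(3)$ with
\begin{equation}\label{local}
\int_{S_i\times(-\frac12,\frac12)}|F^h-R_i|^2\leq
C(h\delta)^2\int_{S_i\times(-\frac12,\frac12)}(\rho^h)^2.
\end{equation}

{\bf 2.} Let $\theta_i(x)=\max\{2-|x-x_i|/h,\,0\}$. By maximality,
$\sum_l\theta_l\geq1$ on $S$. So the functions
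$\phi_i=\theta_i/\sum_l\theta_l$ form a partition of unity, with $\phi_i=0$
outside $S_i$ and $|\nabla\phi_i|\leq C/h$. For $M=\sum_i\phi_iR_i$ and any
tangent vector $\tau$ we have, a.e.\ in $\Omega$,
$$M-F^h=\sum_i\phi_i(R_i-F^h),\qquad
\partial_\tau M=\sum_i(\partial_\tau\phi_i)(R_i-F^h).$$
By (\ref{local}) and the bounded overlap,
$\|M-F^h\|+h\|\nabla M\|\leq Ch\delta\|\rho^h\|$. It remains to put
$N^h=(M-\Id)/\delta$.
\end{proof}

\section{Appendix B - the $\Gamma$-limit}

\begin{proof}[Proof of Corollary \ref{cor_gamma}]
Strongly convergent recovery sequences are given by Theorems \ref{th_upper}
and \ref{th_robust}. It remains to prove the lower bound along weakly
convergent sequences. Passing to a subsequence, we may assume that
$\frac1{e^h}I^h(y^h)$ is bounded and that $V^h=V^h[y^h]$ is bounded in
$W^{1,2}(S)$.

Let $Q^h$ be as in Lemma \ref{lem_bounds} (iii), and put
$X^h=(Q^h-\Id)/\delta$. Then $\|A^h-X^h\|\leq C$. Averaging (\ref{chain})
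gives $\|\nabla V^h-X^hP\|\leq C$, so $\|X^hP\|\leq C$. If
$\n=\tau_1\times\tau_2$ with $\tau_1,\tau_2$ orthonormal, then
$Q^h\n=Q^h\tau_1\times Q^h\tau_2$, whence $|X^h|\leq C|X^hP|$ at every point
of $S$. Therefore $\|A^h\|$ is bounded, and Proposition \ref{prop_lower}
applies to $y^h$ itself. This proves (i). It also proves (ii), since
$I(V,B)\geq\tilde I(V)$.
\end{proof}

\end{document}
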